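# Tight time and space lower bounds on monotone quantum simulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang, Newman and Szegedy proved that a monotone simulator needs $(n-2)(2^{n-3}-1)$ operations to compute an amplitude of a certain $n$-qubit circuit exactly. We replace this with an optimal bound. A brickwork circuit with $m$ gates on a ring requires $2^{n+2}(m-n^2)$ multiplications, while state-vector simulation uses at most $2^{n+2}m$. For deep circuits, the leading term persists even if the simulator achieves only a small fidelity on random gates. With limited memory the bound becomes superexponential: there are circuits of depth $d$ on which every polynomial-space monotone simulator takes time $\Omega(d)^n$. This matches the $O(d)^n$ algorithm of Aaronson and Chen, and rules out space-efficient monotone simulation in time $O(d2^n)$. Finally, the bounds on multiplications extend to multilinear simulators with arbitrary cancellations, losing a factor $\varepsilon^2$, when products suffer random relative errors of size $\varepsilon$. All the bounds are unconditional.

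## 1 Introduction

Quantum devices are judged against classical simulation, which is limited by both time and memory. State-vector simulation computes an amplitude of a circuit with $n$ qubits and $m$ gates in time $O(m2^n)$, but it stores $2^n$ numbers. The algorithm of Aaronson and Chen [AC17] needs only polynomial space, but at depth $d$ it takes time $O(n(2d)^{n+1})$. Practical simulators work between these extremes by optimizing a contraction order and slicing it until it fits in memory [MS08, HZN+20, DHL+24].

Huang, Newman and Szegedy [HNS18] observed that techniques of this kind are *monotone*: they only add and multiply gate entries. By a reduction from the permanent, they proved a lower bound of $(n-2)(2^{n-3}-1)$ on monotone simulation of a circuit of depth about $3n^2$. They also gave a conditional bound, and later work pursued that direction [HNS19, MT19]. Recent preprints refute the Exponential Time Hypothesis and compute amplitudes in time $2^{O(m/\sqrt{\log m})}$ (see [Gas26, MLY+26]), which makes unconditional bounds more valuable.

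We know of no improvement to the unconditional bound of [HNS18]. It falls short of the state-vector cost, concerns exact evaluation of one specially built circuit, and ignores memory. Random instances, space-efficient simulation, and additive error $2^{-n/2}$ are the first three open problems of that paper. We address all three for monotone simulators.

First, we determine the number of multiplications, including the leading constant. The ordinary brickwork circuit on a ring requires at least $2^{n+2}(m-n^2)$ of them. At the depth used in [HNS18] this is $(6-o(1))n^32^n$, compared with about $n2^n/8$. The same leading term is needed to reach fidelity $2^{-o(n)}$ on Haar-random gates.

Next, we prove a time–space tradeoff. At the same depth, polynomial space forces time at least $n^n$ for large $n$. On circuits built from expander graphs it forces time $(cd)^n$ for an absolute constant $c>0$. The Aaronson–Chen algorithm is therefore optimal among monotone simulators, up to the constant in the base.

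Last, we replace monotonicity by finite precision. A multilinear simulator may subtract, change bases, and use fast matrix multiplication. If its products have independent relative errors of size $\varepsilon$, it can undercut our bounds on multiplications by a factor of at most $\varepsilon^{-2}$.

As in [HNS18], these are bounds for restricted arithmetic models. They do not apply to simulators that adapt to the numerical values of the gates. For approximate simulation we assume multilinearity, which is automatic for exact monotone simulation.

## 2 Preliminaries

All logarithms are to base two.

**Architectures.** An *architecture* is an arrangement of a set $V$ of $m$ two-qubit gates on $n$ qubits, in which every qubit meets a gate. Each gate has two input legs and two output legs. A *wire* joins an output leg to the next input leg on the same qubit. There are $2m-n$ wires, and the remaining $2n$ legs are *external*.

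**The Ring.** For even $n$, the *ring* of depth $d$ has qubits $\mathbb Z_n$. Layer $t\in\{1,\dots,d\}$ has a gate on $(i,i+1)$ for every $i\equiv t \pmod 2$. Thus $m=nd/2$.

**The Amplitude Polynomial.** Give each gate 16 variables, one for each matrix entry, and let $p=\langle 0^n|C|0^n\rangle$ for the resulting circuit $C$. This polynomial has one monomial, with coefficient 1, for each labeling of the wires by bits.

A polynomial has *scope* $S\subseteq V$ if each of its monomials is a product of exactly one variable from each gate of $S$. We identify such a polynomial with its tensor of coefficients in $(\mathbb C^2)^{\otimes 4|S|}$, and use the Euclidean inner product and norm. In particular, $\|p\|^2=2^{2m-n}$.

**Fidelity.** Let the gates be independent Haar-random unitaries. Distinct entries of a gate are then orthogonal random variables with second moment $1/4$. Hence $\mathbb E[\bar f f']=4^{-m}\langle f,f'\rangle$ for polynomials of scope $V$, and $\mathbb E|p|^2=2^{-n}$. The *fidelity* of a polynomial $q$ of scope $V$ is

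$$F=\frac{|\mathbb E[\bar p q]|^2}{\mathbb E|p|^2\;\mathbb E|q|^2}=\frac{|\langle p,q\rangle|^2}{\|p\|^2\|q\|^2},\tag{1}$$

with $F=0$ if $q=0$. The squared distance from $p$ to the line spanned by $q$ is $(1-F)\|p\|^2$. So a root-mean-square error of at most $\delta2^{-n/2}$ implies $F\ge 1-\delta^2$.

**Cuts.** For $S\subseteq V$, let $h(S)$ count the input legs of gates in $S$ that are not wired to a gate in $S$. Note that $h(V)=n$. For a partition $\mathcal P$ of $V$, let $\operatorname{cut}(\mathcal P)$ count the wires joining different parts. Each such wire enters exactly one part, as does each external input leg. Therefore

$$\operatorname{cut}(\mathcal P)=\sum_{P\in\mathcal P}h(P)-n.\tag{2}$$

A polynomial *factors over* $\mathcal P$ if it equals $\prod_{P\in\mathcal P}f_P$, where $f_P$ has scope $P$.

## 3 An optimal lower bound for monotone methods

In the model of [HNS18], the simulator sees the layout of a circuit and the positions of its nonzero entries. After unlimited preparation, it fixes a monotone arithmetic circuit that must be correct for all values of those entries. We keep the unlimited preparation, but ask only that the answer be correlated with the amplitude when the gates are random.

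### 3.1 Approximate monotone methods

**Programs.** A *program* is a sequence of steps $1,\dots,T$. A *node* is a variable or a step, and each node $g$ has a scope $S_g$. The scope of a variable consists of its gate. The operands $y,z$ of a step are variables or earlier steps, and the step is one of the following:

- a *sum* $\alpha y+\beta z$ with constants $\alpha,\beta\in\mathbb C$, where $S_y=S_z$, and this is the scope of the sum;
- a *product* $yz$, where $S_y$ and $S_z$ are disjoint, and their union is the scope of the product.

The last step has scope $V$ and computes the output $q$. The program is *monotone* if all its constants are nonnegative reals. Programs are also known as set-multilinear arithmetic circuits.

**Time and Space.** The *time* of a program is $T$, and $s$ denotes its number of products. A step is *live* from the time it is executed through the time of its last use, inclusive. An unused step is live only when executed. The *space* $W$ is the largest number of steps live at one time. Variables can be reread freely and occupy no space.

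This model contains that of [HNS18].

**Lemma 1.** *Suppose a monotone arithmetic circuit computes $p$, and is evaluated in any order. Then some monotone program computes $p$ with no more time, products or space.*

*Proof.* Replace each node that computes a constant by that constant, and discard the nodes that no longer feed the output. Let $f$ be a nonconstant polynomial computed at a remaining node. Following a path to the output gives $p=fb+c$, where $b\neq0$ and $b,c$ have nonnegative coefficients.

Fix a monomial $\mu$ of $b$. For every monomial $\nu$ of $f$, the monomial $\mu\nu$ occurs in $p$. So $f$ has a scope, namely the set of gates absent from $\mu$. It follows that the operands of a product have disjoint scopes, and that the operands of a sum have equal scopes unless one is zero. Adding zero and multiplying by a constant are both steps of the form $\alpha y+0y$. ∎

Our bounds with $F=1$ thus hold in the original model for any circuit on the given architecture whose gates have no zero entries. For example, every gate can be $(H\otimes H)\,\mathrm{CZ}$. The extra variables that [HNS18] assign to the boundary vectors are set to 1.

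Monotone programs include the following techniques.

1. State-vector simulation. Each gate writes $2^n$ sums of four products, so $s\le 2^{n+2}m$.
2. Tensor network contraction in any order [MS08], with slicing [HZN+20] and any reuse of results between slices.
3. The recursive algorithms of [AC17], as noted in [HNS18].
4. Approximations that keep only some slices or Feynman paths, in the spirit of [MFIB18].

They do not include truncation by singular value decomposition, or the recognition of Clifford gates.

### 3.2 Cutting a computation into products

The first tool says that $p$ has little overlap with any polynomial that factors across many wires.

**Lemma 2.** *If $f$ factors over $\mathcal P$, then $|\langle p,f\rangle|\le 2^{-\operatorname{cut}(\mathcal P)/2}\|p\|\|f\|$.*

*Proof.* The unit vector $p/\|p\|$ is the tensor product of $(|00\rangle+|11\rangle)/\sqrt2$ on every wire and $|0\rangle$ on every external leg. Contract each factor $f_P$ with the unit vectors on its internal wires and external legs. This gives a tensor $t_P$ with $\|t_P\|\le\|f_P\|$.

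Now $\langle p,f\rangle/\|p\|$ is $2^{-\operatorname{cut}(\mathcal P)/2}$ times the contraction of all the $t_P$ along the cut wires. Contracting two tensors along all their shared wires is a matrix product, and the Frobenius norm is submultiplicative. The full contraction therefore has absolute value at most $\prod_P\|t_P\|\le\|f\|$. ∎

**Parse Trees.** A *parse tree* $\tau$ is obtained by unfolding the program from its output, keeping both operands of each product and one of the two terms of each sum. Its *value* is the product of its variables and of the constants on the chosen terms. By distributivity, $q$ is the sum of the values of all parse trees.

A parse tree has one leaf for each gate, and we identify the two. The leaves below a node $g$ form the set $S_g$. No node occurs twice in a tree, because descendants are computed earlier and incomparable nodes have disjoint nonempty scopes.

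**Lemma 3.** *Let $N$ and $X$ be sets of nodes. The total value of the parse trees that contain all of $N$ and none of $X$ factors over the partition generated by the sets $S_g$, $g\in N$.*

*Proof.* Assume that such trees exist, and add the output to $N$. In each of them, $g'\in N$ lies below $g\in N$ exactly when $S_{g'}\subseteq S_g$ and $g'$ precedes $g$, where variables precede all steps. This nesting does not depend on the tree.

Cut a tree at the nodes of $N$. The fragment rooted at $g$ stops at the highest members of $N$ below $g$. Its own variables belong to the gates of $S_g$ outside the scopes of those members. These sets of gates, when nonempty, are the parts of the partition. Fragments taken from different trees can be glued, and the result again contains $N$ and avoids $X$. So the trees form a Cartesian product of sets of fragments, and their total value is the product of the total values of those sets. ∎

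**Lemma 4.** *Suppose $q=\sum_i\pi_iq_i$, where $\pi_i\ge0$ and $q_i$ factors over $\mathcal P_i$. Put $\lambda=\sum_i\pi_i2^{-\operatorname{cut}(\mathcal P_i)}$. Then*

$$|\langle p,q\rangle|^2\le\lambda\,\|p\|^2\sum_i\pi_i\|q_i\|^2.\tag{3}$$

*If the program is monotone and each $q_i$ is the total value of a set of parse trees, then $F\le\lambda$.*

*Proof.* Apply Lemma 2 to each $q_i$ and then the Cauchy–Schwarz inequality to get (3). In the monotone case, $0\le q_i\le q$ coefficientwise. Hence $\sum_i\pi_i\|q_i\|^2\le\sum_i\pi_i\langle q_i,q\rangle=\|q\|^2$. ∎

**Selection Rules.** A product $g$ with operands $g',g''$ divides $V$ into $S_{g'}$, $S_{g''}$ and $V\setminus S_g$. For a set $J$ of products, let $\mathcal P_J$ be the common refinement of these divisions. Let $q_J$ be the total value of the parse trees containing $J$. Applying Lemma 3 to $J$ together with its operands shows that $q_J$ factors over $\mathcal P_J$.

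A product in $\tau$ separates two gates exactly when it lies on the path between them. So if $J\subseteq\tau$, the parts of $\mathcal P_J$ are the nonempty sets of gates in the components of $\tau-J$. There are at most $2|J|+1$ of them.

A *$k$-rule* assigns a number $\pi_J\in[0,1]$ to each set $J$ of $k$ products, so that $\sum_{J\subseteq\tau}\pi_J=1$ for every parse tree $\tau$. Its *load* is $\sum_J\pi_J2^{-\operatorname{cut}(\mathcal P_J)}$. Since $q=\sum_J\pi_Jq_J$, Lemma 4 shows that the fidelity of a monotone program is at most the load of any rule.

### 3.3 The lower bound

**Theorem 5.** *Let $n\ge8$ be even and let $k\ge1$ be an integer. Every monotone program with fidelity $F$ for the ring satisfies*

$$s\ \ge\ F^{1/k}\;2^{n+2}\,\bigl(m-(2k-1)n^2\bigr).$$

*In particular, exact simulation requires $2^{n+2}(m-n^2)$ multiplications.*

We first show that sets of gates in the ring have large boundaries. We then distribute the gates among the products of a parse tree, and use this distribution to construct a rule of small load.

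**Spreading.** Write $\bar h(S)=\min(h(S),n)$. For $r\ge1$ and $\gamma>0$, an architecture is *$(r,\gamma)$-spreading* if

$$\bar h(S)=n\ \text{ whenever }|S|\ge r,\qquad\text{and}\qquad 2^{\bar h(S)}\ge\gamma\min(|S|,2r)\ \text{ for all }S.$$

**Lemma 6.** *For even $n\ge8$, the ring is $(n^2/4,\,4)$-spreading.*

*Proof.* Trace the qubits through the circuit as if every gate were a swap. This gives $n$ *lines*, of which $n/2$ move clockwise and $n/2$ counterclockwise. The gate on $(i,i+1)$ in layer $t$ lies on the clockwise line with index $i-t$ and the counterclockwise line with index $i+t$, both modulo $n$. Each line thus meets the $n/2$ opposite lines in cyclic order.

A *run* is a maximal sequence of consecutive gates of $S$ along a line. The legs counted by $h(S)$ are exactly the beginnings of runs. So $h(S)=a+b$, where $a$ and $b$ count the clockwise and counterclockwise runs.

Suppose $h=h(S)<n$. Then some line misses $S$, say a counterclockwise one. Every clockwise run therefore has fewer than $n/2$ gates, and meets each counterclockwise line at most once. A gate of $S$ is then determined by its two runs, so

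$$|S|\le ab\le\lfloor h^2/4\rfloor<n^2/4.$$

This proves the first condition. The second follows for $h<n$ because $4\lfloor h^2/4\rfloor\le2^h$ for all integers $h\ge0$. For $h\ge n$ it follows from $2^n\ge2n^2$. ∎

**Lemma 7.** *Let $r\ge1$, and let $P\subseteq V$ have more than $4r$ gates. The products of any program can be given weights $w_P(g)\ge0$ with the following properties.*

*(a) The weights in every parse tree sum to $|P|-4r$.*

*(b) Suppose $w_P(g)>0$ and $g$ divides $P$ into $A,B,C$, with $|A|\le|B|\le|C|$. Then $|B|>r$ and $w_P(g)\le\min(|A|,2r)$.*

*Proof.* Let $Z=|P|-4r$ and $\phi(x)=\min(Z,\max(0,x-2r))$. For a product $g$ with operands $g',g''$, define

$$w_P(g)=\phi(|P\cap S_g|)-\phi(|P\cap S_{g'}|)-\phi(|P\cap S_{g''}|).$$

Over a parse tree these weights telescope to $\phi(|P|)=Z$, since $\phi(0)=\phi(1)=0$. This proves (a).

Let $a\le b\le c$ be the sizes of the three pieces. The identity $\phi(x)+\phi(|P|-x)=Z$ gives

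$$w_P(g)=Z-\phi(a)-\phi(b)-\phi(c)=\phi(a+b)-\phi(a)-\phi(b).$$

Since $a,b\le|P|/2$, we have $\phi(a)=\max(0,a-2r)$, and likewise for $b$. If $a\le2r$, the weight is nonnegative because $\phi$ is nondecreasing. If $a>2r$, it is nonnegative because

$$\phi(a)+\phi(b)=a+b-4r\le\min(Z,\,a+b-2r)=\phi(a+b).$$

As $\phi$ is 1-Lipschitz, $w_P(g)\le a-\phi(a)=\min(a,2r)$. Finally, a positive weight requires $a+b>2r$, and so $b>r$. ∎

**Lemma 8.** *Suppose the architecture is $(r,\gamma)$-spreading and $M=m-4r(2k-1)>0$. Then every program has a $k$-rule with load at most $\bigl(s/(\gamma2^nM)\bigr)^k$.*

*Proof.* Put $\Phi(J)=\sum_{P\in\mathcal P_J}\bar h(P)-n$. Then $\Phi(\emptyset)=0$, and $\Phi(J)\le\operatorname{cut}(\mathcal P_J)$ by (2).

Let $J$ be a set of fewer than $k$ products in a parse tree $\tau$. Define

$$w(g\mid J)=\sum_Pw_P(g),\qquad Z_J=\sum_P(|P|-4r),$$

where both sums range over the parts of $\mathcal P_J$ with more than $4r$ gates. Neither quantity depends on $\tau$. There are at most $2k-1$ parts, so Lemma 7(a) gives

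$$\sum_{g\in\tau}w(g\mid J)=Z_J\ge M.$$

Suppose $g\in\tau$ and $w(g\mid J)>0$. By Lemma 7(b), $g$ divides some part $P$ into three nonempty pieces $A,B,C$, of which $B$ and $C$ have more than $r$ gates. So $g\notin J$, and $g$ lies in the component of $\tau-J$ belonging to $P$. It therefore divides no other part, and $w(g\mid J)=w_P(g)$. Since $\bar h(P)=\bar h(B)=\bar h(C)=n$, we obtain

$$2^{\Phi(J\cup\{g\})-\Phi(J)}=2^{n+\bar h(A)}\ge\gamma2^n\,w(g\mid J).\tag{4}$$

Now draw $k$ products from $\tau$ in turn. If $J$ is the set drawn so far, draw $g$ with probability $w(g\mid J)/Z_J$. A given sequence has the same probability in every tree that contains it. Let $\pi_J$ be the probability that the final set is $J$, computed in any tree containing $J$. If there is no such tree, let $\pi_J=0$. This is a $k$-rule.

Multiply (4) along a sequence of positive probability with final set $J$. The probability of the sequence times $2^{-\operatorname{cut}(\mathcal P_J)}$ is then at most $(\gamma2^nM)^{-k}$. There are at most $s^k$ sequences. ∎

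*Proof of Theorem 5.* Let $M=m-(2k-1)n^2$, which we may assume is positive. Lemmas 6 and 8 give a rule with load at most $(s/(2^{n+2}M))^k$. By Lemma 4, this is an upper bound on $F$. ∎

The parameter $k$ shows how little approximation helps. Suppose $d/n\to\infty$ and $F\ge2^{-o(d/n)}$. Choose $k$ so that $\log(1/F)=o(k)$ and $k=o(d/n)$. Then

$$s\ge(4-o(1))\,m2^n,$$

which is the cost of exact state-vector simulation. This covers root-mean-square error $\delta2^{-n/2}$ on random circuits for every fixed $\delta<1$. The range of $\delta$ cannot be enlarged, since the output $0$ achieves $\delta=1$.

Weighting the products in parse trees goes back to Jerrum and Snir [JS82]. Komarath, Pandey and Rahul [KPR20] used parse trees to express the monotone complexity of homomorphism polynomials through the treewidth of a fixed graph. Both works concern exact computation. Bounding the correlation of a coefficient vector with product polynomials appears in the work of Raz and Yehudayoff [RY11], and Lemma 6 is a cylindrical form of the Loomis–Whitney argument. The new ingredient here is the repeated selection in Lemma 8, which keeps the sharp constant at small fidelity.

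## 4 Lower bounds for space-efficient simulators

With unlimited memory, no bound can exceed $2^{n+2}m$ products. We now limit the memory. For integers $0\le u\le n$, Aaronson and Chen [AC17, Section 4.3] compute an amplitude in

$$\text{space } O(2^{n-u}\log d)\qquad\text{and}\qquad\text{time } O\bigl(n2^{n-u}(2d)^{u+1}\bigr)=O(nd\cdot2^nd^u).\tag{5}$$

Each halving of the memory thus costs a factor of $d$ in time. The authors of [HNS18] asked whether a space-efficient simulator could instead run in time $O(d2^n)$. For monotone simulators the answer is no.

**Theorem 9.** *Let $n\ge8$ be even, $d\ge5n$, and $u\ge0$ real. If a monotone program for the ring has fidelity $F$ and $W\log(2T)\le2^{n-u-1}$, then*

$$T\ \ge\ F\;2^{n-1}\left(\frac{d}{5n}\right)^{u}.$$

For example, take $d\ge10n$ and $F\ge1/\mathrm{poly}(n)$. Then time $2^n\,\mathrm{poly}(n)$ requires space $2^n/\mathrm{poly}(n)$.

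We derive the theorem from a statement about general architectures, which we will use again in Section 5.

**Lemma 10 (Main).** *Let $r>1$, $u\ge0$ and $m\ge3r$. Suppose that*

$$h(S)\ge n-\frac{ur}{4|S|}\qquad\text{whenever }|S|\ge r.\tag{6}$$

*Then every monotone program with $W\log(2T)\le2^{n-u-1}$ satisfies $T\ge F\,2^{n-1}\bigl(m/(10r)\bigr)^u$.*

The proof has three parts.

(i) We assign to each parse tree a *signature*, a sequence of steps that repeatedly divide the gates.

(ii) We show that signatures have short descriptions. One step is named in full, and each of the others is named by a memory location and one of $\log(2T)$ times.

(iii) We show that each step of a signature cuts about $n$ more wires. In small space, this outweighs the cost of naming it.

Sections 4.1 and 4.2 treat the first two parts. Section 4.3 treats the third and completes the proofs.

### 4.1 The signature of a parse tree

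**Splitting.** A node $g$ *splits* a set $R\subseteq V$ if both $R\cap S_g$ and $R\setminus S_g$ have at least $r$ gates. Since $r>1$, such a node is always a step.

If $|R|\ge3r$, every parse tree has a step that splits $R$. To find one, descend from the root, always moving to the child with the most gates of $R$. The first node with fewer than $2r$ of them still has at least $r$.

**Levels.** The *level* of a time $t\ge1$ is the largest $\ell$ such that $2^\ell$ divides $t$. The level of a step is the largest level of a time at which it is live. Give priority to steps of higher level, breaking ties in favor of the earlier step.

**Signatures.** Given a parse tree $\tau$, start with $R_0=V$. While $|R_{j-1}|\ge3r$, let $g_j$ be the step of highest priority in $\tau$ that splits $R_{j-1}$. Let $R_j$ be the larger of $R_{j-1}\cap S_{g_j}$ and $R_{j-1}\setminus S_{g_j}$, taking the former in a tie, and let $D_j$ be the other.

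The process stops after some $K\ge1$ rounds, with $r\le|R_K|<3r$. The *signature* of $\tau$ is $\sigma=(g_1,\dots,g_K)$. It determines all the sets $R_j$ and $D_j$, and hence the partition

$$\mathcal Q_\sigma=\{D_1,\dots,D_K,R_K\}.$$

**Lemma 11.** *The total value $q_\sigma$ of the parse trees with signature $\sigma$ factors over $\mathcal Q_\sigma$.*

*Proof.* Let $X$ consist of the steps of the program that, for some $j$, split $R_{j-1}$ and have higher priority than $g_j$. By induction on the rounds, a tree has signature $\sigma$ exactly when it contains $g_1,\dots,g_K$ and avoids $X$. By Lemma 3, $q_\sigma$ factors over the partition generated by the sets $S_{g_j}$. That partition refines $\mathcal Q_\sigma$. ∎

### 4.2 Counting signatures

**Lemma 12.** *There are at most $T\,(W\log(2T))^{K-1}$ signatures of length $K$.*

*Proof.* Fix a tree $\tau$ with signature $(g_1,\dots,g_K)$. Let $I_j$ be the set of times at which some step of $\tau$ that splits $R_{j-1}$ is live. We first show that $I_j$ is an interval of integers.

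Identify each non-root node with the edge to its parent. It splits $R_{j-1}$ exactly when both sides of that edge contain at least $r$ gates of $R_{j-1}$. If two edges have this property, so does every edge between them. These edges therefore form a connected subtree. When two of them meet at a step $z$, each represents either $z$ or an operand of $z$, so both represented steps are live when $z$ is executed. Their lifetimes overlap, and $I_j$ is an interval.

Let $t^*$ be the time at which $g_K$ is executed. The step $g_K$ splits $R_{K-1}$, and so it splits every superset $R_{j-1}$. Thus $t^*\in I_j$ for all $j$.

Let $\ell_j$ be the level of $g_j$, and let $t_j$ be a time of that level at which $g_j$ is live. By the priority rule, $I_j$ has no time of higher level. It therefore contains neither $t_j-2^{\ell_j}$ nor $t_j+2^{\ell_j}$, both of which are divisible by $2^{\ell_j+1}$. Hence $|t^*-t_j|<2^{\ell_j}$. Only one odd multiple of $2^{\ell_j}$ is this close to $t^*$, so $t^*$ and $\ell_j$ determine $t_j$.

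To specify the signature, first give $g_K$, for which there are at most $T$ choices. For each $j<K$, give $\ell_j$ and then one of the steps live at time $t_j$. There are at most $\log(2T)$ levels and at most $W$ such steps. ∎

### 4.3 Combining the estimates

**Lemma 13.** *Under (6), every signature $\sigma$ of length $K$ satisfies*

$$\operatorname{cut}(\mathcal Q_\sigma)\ge n+(K-1)(n-u)+u\log\frac{m}{10r}.$$

*Proof.* Put $a_j=|D_j|$, so that $r\le a_j\le|R_j|$. Using $1-x\le2^{-x}$ for $x\geq0$, we have

$$\frac{|R_{j-1}|+r}{|R_j|+r}\le1+\frac{a_j}{a_j+r}=2\left(1-\frac{r}{2(a_j+r)}\right)\le2\left(1-\frac{r}{4a_j}\right)\le2^{1-r/(4a_j)}.$$

Together with (6), this gives

$$h(D_j)\ge(n-u)+u\left(1-\frac{r}{4a_j}\right)\ge(n-u)+u\log\frac{|R_{j-1}|+r}{|R_j|+r}.$$

The logarithms telescope to at least $\log(m/(4r))$, since $|R_K|<3r$. Also $h(R_K)\ge n-u/4$. By (2),

$$\operatorname{cut}(\mathcal Q_\sigma)\ge K(n-u)+u\log\frac m{4r}-\frac u4=n+(K-1)(n-u)+u\log\frac{m}{4\cdot2^{5/4}\,r}.$$

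The claim follows because $4\cdot2^{5/4}<10$. ∎

*Proof of Lemma 10.* Each tree has one signature, so $q=\sum_\sigma q_\sigma$. Lemmas 4, 11, 12 and 13 give

$$F\le\sum_\sigma2^{-\operatorname{cut}(\mathcal Q_\sigma)}\le\frac{T}{2^n}\left(\frac{10r}m\right)^u\sum_{K\ge1}\left(\frac{W\log(2T)}{2^{n-u}}\right)^{K-1}\le\frac{2T}{2^n}\left(\frac{10r}m\right)^u.\qquad∎$$

*Proof of Theorem 9.* By Lemma 6, condition (6) holds with $r=n^2/4$. Since $m/(10r)=d/(5n)\ge1$, Lemma 10 applies. ∎

Consider exact simulation in polynomial space at depth $(3-o(1))n^2$. If $T<n^n$, we could take $u=n-O(\log n)$, and Theorem 9 would give $T\ge((6/5-o(1))n)^n$. Hence $T\ge n^n$ for large $n$.

Bounds of this shape are classical for monotone *formulas*, which never reuse a value [SS80, KPR20]. Time–space tradeoffs are also known for particular transitive closure circuits [Tom82] and for graph-exploring automata [EPA99]. The closest work we know is that of Dörfler and Rogovskyy [DR26], on monotone algebraic branching programs of small width for a product of $\ell$ matrices. Their main explicit bound becomes trivial once the width exceeds $2+\log\ell$, and they obtain coarser superpolynomial separations at larger widths. Theorem 9 allows any two stored values to be multiplied, and remains nontrivial for space up to $2^n/\mathrm{poly}(n)$.

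Our use of levels resembles the binary labeling in Valiant's depth reduction [Val77]. The continued growth of sliced contraction costs with depth was observed numerically in [DHL+24].

## 5 Other architectures and non-monotone simulators

The base in Theorem 9 is of order $d/n$, while the base in (5) is $d$. We close this gap with better connected circuits, and then remove monotonicity from the bounds on products.

**Periodic Architectures.** Fix perfect matchings $M_0,\dots,M_{\Delta-1}$ on $n\ge4$ qubits. Layer $t\in\{1,\dots,d\}$ has a gate on each edge of $M_{t\bmod\Delta}$. Suppose the union of the matchings, as a multigraph, has at least $\eta\min(|Q|,n-|Q|)$ edges leaving every set $Q$ of qubits, where $\eta>0$. Put

$$L=3\Delta^2/\eta.$$

**Theorem 14.** *A monotone program with fidelity $F$ for a periodic architecture satisfies the following.*

*(a) At every depth, $s\ge F\,2^{\,n(1-4\cdot2^{-d/(6L)})}$.*

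*(b) If $d\ge16L\log(4n)$, then $s\ge F\,m2^n/(4\Delta)$.*

*(c) If $0<u\le n$, $d\ge20L\log(8n/u)$ and $W\log(2T)\le2^{n-u-1}$, then*

$$T\ge F\,2^{n-1}\left(\frac{d}{20L\log(8n/u)}\right)^u.$$

**Corollary 15.** *If $d\ge80L$ and both $d$ and $W$ are polynomial in $n$, then*

$$T\ge F\,\bigl(d/(40L)\bigr)^n\,2^{-O(\log^2n)}.$$

*For every even $n\ge4$ there is a periodic architecture with $\Delta=3$ and $L\le315$. Thus, at polynomial depth, the worst-case time for monotone simulation in polynomial space is $\Theta(d)^n$.*

On the same architecture, part (a) gives $F\,2^{(1-\delta)n}$ products at depth $O(\log(2/\delta))$. On a square torus of even side we have $L=O(\sqrt n)$, and the polynomial-space bound is $\Omega(d/\sqrt n)^n$.

**Rounded Runs.** In an *$\varepsilon$-rounded run* of a program, the result of each product $g$ is multiplied by $1+\xi_g$. The errors $\xi_g$ are independent of one another and of the gates, with $\mathbb E\xi_g=0$ and $\mathbb E|\xi_g|^2=\varepsilon^2>0$. Let $F_\varepsilon$ be the fidelity of the output, defined by the expectations in (1) over both gates and errors. Independent mean-zero errors are a standard idealization of floating-point arithmetic [HM19], in which $b$ bits of precision correspond to $\varepsilon\approx2^{-b}$.

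**Theorem 16.** *For even $n\ge8$ and every integer $k\ge1$, a program for the ring with arbitrary complex constants satisfies*

$$s\ge\varepsilon^2F_\varepsilon^{1/k}\,2^{n+2}\bigl(m-(2k-1)n^2\bigr).$$

*Parts (a) and (b) of Theorem 14 also hold for arbitrary complex constants, with $\varepsilon^2F_\varepsilon$ in place of $F$.*

### 5.1 Boundaries in periodic architectures

**Lemma 17.** *In a periodic architecture, suppose $h=h(S)<n$. Then*

$$|S|\le\Delta h^2\qquad\text{and}\qquad|S|\le Ln\log\frac{2n}{n-h}.$$

*Consequently, every set of gates satisfies $h(S)\ge n-2n\cdot2^{-|S|/(Ln)}$.*

*Proof.* Let $Q_t$ be the set of qubits on which $S$ acts in layer $t$, with $Q_t=\emptyset$ for $t\notin[1,d]$. Put

$$\delta_t=|Q_t\,\triangle\,Q_{t+1}|,\qquad y_t=\min(|Q_t|,\,n-|Q_t|).$$

We have $h=\sum_t|Q_{t+1}\setminus Q_t|$. Therefore $\sum_t\delta_t=2h$, and $|Q_t|\le h$ for all $t$.

No edge of $M_{(t+j)\bmod\Delta}$ leaves $Q_{t+j}$. Any edge of this matching that leaves $Q_t$ must then have an endpoint in $Q_t\triangle Q_{t+j}$. Summing over $0\le j<\Delta$ gives

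$$\eta\,y_t\le\Delta\,(\delta_t+\dots+\delta_{t+\Delta-1}).\tag{7}$$

Every nonempty layer has $y_t\ge1$, and at most $2h$ of the $\delta_t$ are nonzero. By (7) there are at most $2h\Delta$ nonempty layers. Each has at most $h/2$ gates of $S$, which proves the first bound.

For the second, let $\Lambda=\Delta^2/\eta$. Note that $\Lambda\ge\Delta$, since $\eta\le\Delta$. Summing (7) gives $\sum_ty_t\le2h\Lambda$. So the layers with $|Q_t|\le n/2$ contain at most $\Lambda n$ gates of $S$.

In every other layer, $y_t=n-|Q_t|\ge n-h$. Group these layers by the condition $\theta/2<y_t\le\theta$, for $\theta=n/2,n/4,\dots$. At most $\log(n/(n-h))$ groups are nonempty. Let $a$ and $b$ be the first and last layers of one group. At least $|Q_a|$ changes occur before $a$, and at least $|Q_b|$ after $b$. Hence

$$\sum_{a\le t<b}\delta_t\le2h-2(n-\theta)\le2\theta.$$

By (7), $\sum_{a\le t\le b-\Delta}y_t\le2\theta\Lambda$. The group therefore has at most $4\Lambda+\Delta\le5\Lambda$ layers, each with at most $n/2$ gates. Altogether,

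$$|S|\le\Lambda n+\tfrac52\Lambda n\log\frac n{n-h}\le3\Lambda n\log\frac{2n}{n-h}.$$

The final assertion rearranges this inequality, and is trivial when $h(S)\ge n$. ∎

*Proof of Theorem 14.* (a) Call a product *central* if its scope has more than $2m/3$ gates but neither operand's scope does. In a parse tree, the nodes with more than $2m/3$ gates form a path from the root. So each tree has exactly one central product, and giving weight 1 to the central products defines a 1-rule.

The scope of the larger operand and its complement each have at least $m/3=nd/6$ gates. By Lemma 17 and (2), at least $c=n-4n\cdot2^{-d/(6L)}$ wires join them. The rule thus has load at most $s2^{-c}$, and Lemma 4 applies.

(b) Let $r=\min(Ln\log(4n),\,\Delta n^2)$. By Lemma 17, $|S|\ge r$ implies $h(S)\ge n$. If $h(S)<n$, then $2^{h(S)}\ge h(S)^2/2\ge|S|/(2\Delta)$. Also $2^n\ge n^2\ge r/\Delta$. The architecture is therefore $(r,1/(2\Delta))$-spreading. The assumption on $d$ gives $m-4r\ge m/2$. Apply Lemma 8 with $k=1$, and then Lemma 4.

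(c) Let $x=\log(8n/u)\ge3$ and $r=xLn$. If $|S|=yr$ with $y\ge1$, then $y\le2^{x(y-1)}$. By Lemma 17,

$$n-h(S)\le2n\cdot2^{-xy}\le\frac{2n\cdot2^{-x}}y=\frac{ur}{4|S|}.$$

This is (6). Since $m/(10r)=d/(20Lx)\ge1$, Lemma 10 applies. ∎

*Proof of Corollary 15.* We may assume $T\le d^n$. Then $u=n-1-\log(W\log(2T))$ equals $n-O(\log n)$. For large $n$ we have $u\ge n/2$, so part (c) gives $T\ge F2^{n-1}(d/(80L))^u$. This is the claimed bound.

For every even $n$, there is a 3-regular bipartite multigraph on $n$ vertices whose second eigenvalue is at most $2\sqrt2$ [MSS18]. By König's theorem it is a union of three perfect matchings. The standard spectral bound on edge expansion allows $\eta=(3-2\sqrt2)/2$, which gives $L\le315$. The matching upper bound is the polynomial-space algorithm of [AC17]. ∎

### 5.2 Cancellations at finite precision

*Proof of Theorem 16.* Let $\tilde q$ be the output of the rounded run. No product occurs twice in a parse tree, so

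$$\tilde q=\sum_\tau\operatorname{value}(\tau)\prod_{\text{products }g\in\tau}(1+\xi_g)=\sum_Jq_J\prod_{g\in J}\xi_g,$$

where $J$ ranges over all sets of products. The random variables $\prod_{g\in J}\xi_g$ are orthogonal for distinct $J$. Hence

$$\mathbb E[\bar p\,\tilde q]=4^{-m}\langle p,q\rangle,\qquad\mathbb E|\tilde q|^2=4^{-m}\sum_J\varepsilon^{2|J|}\|q_J\|^2.$$

Take any $k$-rule, with load $\lambda$. Since $\pi_J\le1$,

$$\sum_J\pi_J\|q_J\|^2\le\sum_{|J|=k}\|q_J\|^2\le\varepsilon^{-2k}\,4^m\,\mathbb E|\tilde q|^2.$$

Inequality (3) does not use monotonicity, and now gives $F_\varepsilon\le\varepsilon^{-2k}\lambda$. The rules constructed in Lemma 8 and in the proof of Theorem 14(a) do not use monotonicity either. Substituting their loads proves the theorem. ∎

Some restriction on the simulator is necessary in Theorem 14(a). At constant depth, the algorithm of [Gas26] evaluates $p$ with $2^{O(n/\sqrt{\log n})}$ exact ring operations. On our expander circuits of sufficiently large constant depth, Theorem 16 shows that a multilinear program this fast needs $\varepsilon\le2^{-\Omega(n)}$ to keep constant fidelity.

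Expanders were used to make shallow circuits hard to contract in [MS08, DHL+24]. The principle that numerical stability forces arithmetic work goes back to Miller [Mil75], who studied matrix multiplication. Austrin, Kaski and Kubjas [AKK17] also prove bounds that allow cancellation, but require the computation to be a tensor network contraction. Theorem 16 allows any set-multilinear structure and limits the precision instead.

## 6 Conclusion

### 6.1 Summary

The two basic algorithms for strong simulation are optimal among monotone methods. On deep rings, state-vector simulation uses the fewest multiplications up to a factor $1+o(1)$, even against programs of small fidelity on random gates. In polynomial space, the $O(d)^n$ time of Aaronson and Chen can be improved only in the constant of the base. Under independent rounding errors, cancellation weakens our bounds on multiplications by a factor of at most $\varepsilon^{-2}$.

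### 6.2 Open problems

**Cancellations in Small Space.** Lemma 11 uses the absence of certain steps from a parse tree, and the proof of Theorem 16 does not control such sums. Does Theorem 9 have an analogue for rounded non-monotone programs? For unrestricted simulators, polynomial space and time $O(d2^n)$ are not excluded by our results.

**Sparse Gates.** Our gates have 16 independent entries. What is the optimal leading constant for circuits of dense one-qubit gates and diagonal two-qubit gates?

**Adaptive Approximation.** Matrix product state simulators choose their truncations after seeing the gates, so they are not multilinear. Can the dependence on fidelity in Theorem 5 be proved in a model that contains them?
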